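\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\CD}{\overline{\mathbb{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Robin spectrum: all parameters, and $k$ disks]{Robin spectrum: the third eigenvalue for all parameters, and $k$ disks for higher eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supremum of the third Robin eigenvalue over simply-connected planar domains of given area is determined for every real value of the perimeter-scaled Robin parameter. Two disks are extremal precisely when the parameter lies in $[-4\pi,4\pi]$, and outside that interval the supremum is an explicit linear function. Further, for each $k$, a union of $k$ equal disks is extremal for the $(k+1)$-st eigenvalue on a parameter interval of positive length with left endpoint $-2\pi k$. These results answer two questions of Girouard and Laugesen.
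\end{abstract}

\maketitle

\section{\bf Introduction}

How high can the overtones of an elastically supported membrane be, when its area and the total stiffness of its support are prescribed? We answer this question completely for the first two overtones of a simply-connected membrane, and for every higher overtone in a range of parameters.

Call $\Omega\subset\R^2$ a \emph{Jordan--Lipschitz domain} if it is a bounded, simply-connected Lipschitz domain whose boundary is a Jordan curve. Denote its area by $A$ and its perimeter by $L$. For $b\in\R$, the Robin problem
\[
\begin{split}
\Delta u+\lambda u&=0\quad\text{in $\Omega$,}\\
\partial_\nu u+bu&=0\quad\text{on $\partial\Omega$,}
\end{split}
\]
has eigenvalues $\lambda_1(\Omega;b)<\lambda_2(\Omega;b)\leq\cdots$, listed with multiplicity. We take $b=\alpha/L$, which makes the product $\lambda_j(\Omega;\alpha/L)A$ invariant under dilation.

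Girouard and Laugesen \cite{GL} proved for $\alpha\in[-4\pi,0]$ that $\lambda_3(\Omega;\alpha/L)A$ is smaller than its value on two disjoint equal disks, and that this bound is sharp. Kim and Laugesen \cite{KL} extended the inequality to $\alpha\in[-4\pi,4\pi]$. Our first theorem gives the sharp bound on the whole real line. Let $j_{0,1}\simeq2.405$ be the first positive zero of the Bessel function $J_0$, and define
\[
\Lambda(\alpha)=
\begin{cases}
\alpha+2\pi&\text{if $\alpha\leq-2\pi$,}\\
\pi\lambda_2(\D;\alpha/2\pi)&\text{if $|\alpha|\leq2\pi$,}\\
\alpha-2\pi+\pi j_{0,1}^2&\text{if $\alpha\geq2\pi$.}
\end{cases}
\]
The formulas agree at $\pm2\pi$, as will be seen in Section~\ref{sec:disk}.

\begin{theorem}[Sharp bounds for every Robin parameter]\label{thm:all}
Let $\alpha\in\R$. Every Jordan--Lipschitz domain satisfies
\begin{equation}\label{eq:third}
\lambda_3(\Omega;\alpha/L)A<2\Lambda(\alpha/2)=
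\begin{cases}
\alpha+4\pi&\text{if $\alpha\leq-4\pi$,}\\
2\pi\lambda_2(\D;\alpha/4\pi)&\text{if $|\alpha|\leq4\pi$,}\\
\alpha-4\pi+2\pi j_{0,1}^2&\text{if $\alpha\geq4\pi$,}
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:second}
\lambda_2(\Omega;\alpha/L)A\leq\Lambda(\alpha),
\end{equation}
the latter inequality being strict when $|\alpha|>2\pi$. For each $\alpha$, the right sides of \eqref{eq:third} and \eqref{eq:second} are the suprema of the left sides.
\end{theorem}

Inequality \eqref{eq:second} for $|\alpha|\leq2\pi$ is due to Freitas and Laugesen \cite[Theorem B]{FL}. The new cases are $|\alpha|>4\pi$ in \eqref{eq:third} and $|\alpha|>2\pi$ in \eqref{eq:second}. There the suprema are approached by disks with finely serrated boundaries, attached to a long thin tail.

Girouard and Laugesen also asked whether their theorem extends from two disks to $k$ disks, for suitable $\alpha$. The answer is yes, for every $k$.

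\begin{theorem}[$k$ disks maximize the $(k+1)$-st eigenvalue]\label{thm:k}
For each $k\geq2$ there is a number $\e_k>0$ with the following property. If $\alpha\leq-2\pi k+\e_k$ then every Jordan--Lipschitz domain satisfies
\begin{equation}\label{eq:k}
\lambda_{k+1}(\Omega;\alpha/L)A<k\Lambda(\alpha/k),
\end{equation}
and the right side is the supremum of the left. In particular, for $\alpha\in[-2\pi k,-2\pi k+\e_k]$ the supremum is the value
\begin{equation}\label{eq:kdisks}
\lambda_{k+1}(\D\sqcup\dots\sqcup\D;\alpha/2\pi k)\,k\pi=k\pi\lambda_2(\D;\alpha/2\pi k)
\end{equation}
taken on $k$ disjoint unit disks.
\end{theorem}

Some restriction on $\alpha$ is unavoidable here. At $\alpha=0$ the right side of \eqref{eq:k} is about $3.39\pi k$, while on any fixed domain the left side is asymptotic to $4\pi k$, by Weyl's law. Computations by Antunes and Freitas \cite{AF} indicate that the Neumann inequality fails already for $k=3$. Our $\e_k$ comes from a compactness argument, and for $k\geq3$ we obtain neither a numerical value for it nor the best right endpoint. The left endpoint $-2\pi k$ for extremality of the disks is best possible.

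\begin{corollary}[Exact parameter ranges]\label{cor:range}
If $k\geq1$ and $|\alpha|>2\pi k$, then $\lambda_{k+1}(\Omega;\alpha/L)A$ exceeds the $k$-disk value \eqref{eq:kdisks} for some Jordan--Lipschitz domain. Thus the disk maximizes the second eigenvalue if and only if $|\alpha|\leq2\pi$, and the double disk gives the supremum of the third if and only if $|\alpha|\leq4\pi$.
\end{corollary}

Freitas and Laugesen \cite[Section 2]{FL} expected the disk to remain maximal somewhat beyond $2\pi$, and suggested that it might be maximal for all negative $\alpha$. The corollary rules out both possibilities. Failure was previously known for $\alpha\geq32.7$ in the case of one disk \cite{FL}, and for $\alpha>65.4$ in the case of two \cite{KL}.

\subsection*{What is new in this paper?}
The upper bounds in Theorem~\ref{thm:all} are short: beyond the known range, one stops varying the trial function with $\alpha$. The point is that the resulting linear bounds are sharp. A thin tail can absorb the excess of the Robin parameter without creating a lower eigenvalue.

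Theorem~\ref{thm:k} is deeper. A Blaschke product $h_1\cdots h_k$ with $k$ factors has enough parameters to be made orthogonal to $k$ eigenfunctions, but its $L^2$ norm can be too small, by an amount of the order of the interaction between its zeros. We show that in a potential counterexample the zeros must be far apart. Then we \emph{conjugate one factor belonging to the closest pair of zeros}. This lowers the Dirichlet integral by a fixed multiple of the interaction. The loss in $L^2$ norm gets multiplied by the eigenvalue, which is small when $\alpha$ is near $-2\pi k$, and so the gain outweighs the loss.

\subsection*{Literature on upper bounds, and sources of the methods}
Conformal transplantation with a center of mass normalization goes back to Szeg\H{o} \cite{S}. The Neumann case of \eqref{eq:third} is due to Girouard, Nadirashvili and Polterovich \cite{GNP}, who used folding across a hyperbolic geodesic. Bucur and Henrot \cite{BH} removed the restrictions on topology and dimension in that case. Kim and Laugesen obtained orthogonality by a one-step degree argument following Karpukhin and Stern \cite{KS}. We write the fold as a quotient of two Blaschke factors, as do Liu, Long and Zou \cite{LLZ}, and our Lemma~\ref{le:top} is a version of their degree computation with $k$ poles.

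The closest recent work is by Wang and Wang \cite{WW}, who bound the third Robin eigenvalue for $|\alpha|\leq4\pi$ on surfaces with curvature bounded above. Their proof uses a linear continuation of a model function, akin to the upper branch of $\Lambda$, and their extremizing sequences use oscillating boundaries. The use of oscillations to produce a boundary weight was developed for the Steklov problem by Bucur and Nahon \cite{BN}. Thin rectangles are the extremals for the first eigenvalue \cite[Theorem A]{FL}.

Let $0=\sigma_0<\sigma_1\leq\cdots$ be the Steklov eigenvalues. At the single value $\alpha=-2\pi k$, inequality \eqref{eq:k} says $\sigma_kL<2\pi k$. The non-strict inequality is due to Hersch, Payne and Schiffer \cite{HPS}, its sharpness to Girouard and Polterovich \cite{GP}, and strictness for all $k\geq2$, in the smooth case, to Fraser and Schoen \cite{FS}. Lemma~\ref{le:index} below is a special case of that strictness result. On the sphere, the analogous extremality of $k$ round spheres was established by Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP}, by different methods.

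\subsection*{Plan of the paper}
Sections~\ref{sec:blaschke} and \ref{sec:disk} prepare the needed facts about Blaschke products and the disk. Section~\ref{sec:product} estimates the trial function with one conjugated factor. The upper bounds are proved in Sections~\ref{sec:all} and \ref{sec:k}, their sharpness in Section~\ref{sec:saturation}, and the corollary in Section~\ref{sec:cor}.

\subsection*{Notation}
The open unit disk is $\D\subset\C$. Functions may be complex-valued. The Dirichlet form is $E(u,w)=\int\nabla u\cdot\nabla\overline{w}\,dA$. For this and other Hermitian forms we abbreviate $E(u,u)$ to $E(u)$. Integrals with respect to $d\theta$ are over $[0,2\pi]$, identified with the unit circle.

\section{\bf Blaschke products and orthogonality}\label{sec:blaschke}

\subsection*{Blaschke factors}
Put
\[
B_a(z)=\frac{z-a}{1-\overline{a}z}\quad\text{when $a\in\D$},\qquad B_a\equiv-a\quad\text{when $|a|=1$.}
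\]
If $a'\to a$ in $\CD$ then $B_{a'}(z)\to B_a(z)$ for each $z\in\CD\setminus\{a\}$. A product $B=B_{a_1}\cdots B_{a_k}$ is a Blaschke product whose degree $d$ is the number of $a_j$ lying in $\D$. It has $E(B)=2\pi d$, and
\begin{equation}\label{eq:normal}
|B|=1,\qquad\partial_rB=|B'|B,\qquad|B'|=\sum_j|B_{a_j}'|\qquad\text{on $\partial\D$.}
\end{equation}

The \emph{interaction} of two points $z,w\in\D$ is
\[
\delta(z,w)=1-|B_z(w)|^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\overline{z}w|^2}.
\]
It is symmetric and M\"obius invariant, and tends to $0$ exactly when the hyperbolic distance between the points tends to infinity. By moving $z$ to the origin one sees that
\begin{equation}\label{eq:move}
\tfrac13\,\delta(z,w)\leq\delta(z',w)\leq3\,\delta(z,w)\qquad\text{whenever $|B_z(z')|\leq1/2$.}
\end{equation}
If $h_1,h_2$ are conformal automorphisms of $\D$ with zeros $z_1,z_2$, and $\delta=\delta(z_1,z_2)$, then
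\begin{equation}\label{eq:overlap}
\Big|\int_\D h_2'\,\overline{h_1'}\,dA\Big|=\pi\delta,\qquad
\frac{\pi\delta}{2}\leq\int_\D(1-|h_2|^2)|h_1'|^2\,dA\leq\pi\delta.
\end{equation}
Indeed, a change of variable reduces us to $h_1(z)=z$ and $h_2=B_p$, with $1-|p|^2=\delta$. The first integral is then $\pi B_p'(0)$, and the second is $\pi\delta\int_0^1(1-t)/(1-|p|^2t)\,dt$.

\subsection*{A topological lemma}

\begin{lemma}[Existence of a zero]\label{le:top}
Let $s_1,\dots,s_k\in\{\pm1\}$, and let $\Phi:\CD^k\to\C^k$ be continuous. Suppose for each $j$ that on the face $\{|a_j|=1\}$, the vector $a_j^{-s_j}\Phi(a_1,\dots,a_k)$ does not depend on $a_j$. Then $\Phi$ has a zero.
\end{lemma}

\begin{proof}
For $s=\pm1$, form a line bundle $\mathcal{L}_s$ over $S^2=\CD/\partial\D$ from $\CD\times\C$, by identifying $(a,\zeta)$ with $(a',\zeta')$ when $|a|=|a'|=1$ and $a^{-s}\zeta=(a')^{-s}\zeta'$. Its transition function has winding number $\pm1$, so its first Chern class generates $H^2(S^2;\mathbb{Z})$. Let $\mathcal{L}$ be the external tensor product of $\mathcal{L}_{s_1},\dots,\mathcal{L}_{s_k}$ over $(S^2)^k$. Then $c_1(\mathcal{L})=x_1+\dots+x_k$, where $x_j$ is a generator coming from the $j$th factor. The hypothesis says that $\Phi$ defines a section of $\mathcal{L}^{\oplus k}$. This bundle has Euler class $(x_1+\dots+x_k)^k=k!\,x_1\cdots x_k\neq0$, so every section vanishes somewhere.
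\end{proof}

\begin{lemma}[Orthogonal Blaschke product]\label{le:orth}
Given $k$ finite complex measures on $\CD$ without atoms, some Blaschke product of degree at most $k$ has integral zero against all of them.
\end{lemma}

\begin{proof}
The $k$ integrals of $B_{a_1}\cdots B_{a_k}$ are continuous on $\CD^k$, by dominated convergence. Apply Lemma~\ref{le:top} with every $s_j=1$.
\end{proof}

\subsection*{The Steklov form of a Blaschke product}
For a nonconstant Blaschke product $B$, define
\[
q_B(u,w)=E(u,w)-\int u\overline{w}\,|B'|\,d\theta,\qquad u,w\in H^1(\D).
\]
This form is negative on the nonzero constants.

\begin{lemma}[Index]\label{le:index}
If $B$ has degree $d\geq2$, then $q_B$ is negative definite on a subspace of dimension $d+1$.
\end{lemma}

\begin{proof}
We use Courant's nodal domain argument. The product has $d-1\geq1$ critical points in $\D$, counted with multiplicity. After multiplying $B$ by a unimodular constant, we may suppose that $w=\Re B$ vanishes at one of them. Each nodal domain of $w$ is mapped properly by $B$ onto the left or right half-disk. If the degree of this map is $e$, then the nodal domain contains at least $e-1$ critical points, by the Riemann--Hurwitz formula. The degrees sum to $2d$, and at most $d-2$ critical points are available. Hence there are at least $d+2$ nodal domains.

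Let $w_1,\dots,w_{d+1}$ be the restrictions of $w$ to $d+1$ of these domains, extended by zero. Since $q_B(w,\cdot)=0$ by \eqref{eq:normal}, the form $q_B$ vanishes on their span.

Let $\mathcal{N}$ be the span of the harmonic eigenfunctions of $\partial_r\phi=\sigma|B'|\phi$ with $\sigma<1$. Then $q_B$ is negative definite on $\mathcal{N}$ and nonnegative on its $q_B$-orthogonal complement. If $\dim\mathcal{N}\leq d$, then some nonzero combination $w_*$ of $w_1,\dots,w_{d+1}$ lies in that complement. Because $q_B(w_*)=0$, Cauchy--Schwarz gives $q_B(w_*,\cdot)=0$ on the complement, and hence on all of $H^1(\D)$. Thus $w_*$ is harmonic. But it vanishes on an open set, which is a contradiction.
\end{proof}

\section{\bf The Robin problem on the unit disk}\label{sec:disk}

Let $b\in[-1,1]$, and write $\lambda=\lambda_2(\D;b)$. We recall from \cite[Section 5]{FL} and \cite[Section 4]{GL} that $\lambda$ has an eigenfunction
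\[
v=g(r)e^{i\theta},\qquad g(1)=1,
\]
of the following form. When $b=-1$, one has $\lambda=0$ and $g(r)=r$. When $b>-1$, one has $\lambda=x^2$ and $g(r)=J_1(xr)/J_1(x)$, where $x\in(0,j_{1,1})$ solves $xJ_1'(x)=-bJ_1(x)$. The function $g$ is positive on $(0,1]$. It is strictly increasing if $b\leq0$, and it first increases and then decreases if $b>0$.

The identity $xJ_1'+J_1=xJ_0$ shows that $\lambda_2(\D;1)=j_{0,1}^2$. Denote the mean value of $|v|^2$ by
\[
m=\frac1\pi\int_\D g^2\,dA.
\]
Green's formula gives
\begin{equation}\label{eq:energyv}
E(v)+2\pi b=\pi\lambda m.
\end{equation}
For $b>-1$, Lommel's integral $2\int_0^1J_1(xr)^2r\,dr=J_1'(x)^2+(1-x^{-2})J_1(x)^2$ yields $m=1-(1-b^2)/\lambda$. Hence
\begin{equation}\label{eq:m}
m\leq1,\qquad\text{with equality when $b=1$.}
\end{equation}

The next comparison is due to Szeg\H{o} \cite{S} and to Freitas and Laugesen \cite{FL}. We include the short proof.

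\begin{lemma}[Area comparison]\label{le:szego}
If $U$ has finite area and $h:U\to\D$ is a conformal bijection, then $\int_U|v\circ h|^2\,dA\geq mA(U)$. Equality holds only if $h$ is affine, in which case $U$ is a disk.
\end{lemma}

\begin{proof}
By \eqref{eq:m} and the shape of $g$, there is an $r_0$ such that $g^2-m$ is negative on $(0,r_0)$ and positive on $(r_0,1)$. The function $I(r)=\int|(h^{-1})'(re^{i\theta})|^2\,d\theta$ is constant if $h$ is affine, and strictly increasing otherwise. The difference between the two sides of the inequality is $\int_0^1(g^2-m)(I(r)-I(r_0))\,r\,dr$, and the lemma follows.
\end{proof}

As $b\to-1$ we have $\lambda\to0$. The power series for $J_1$ shows that $v$ converges to the identity map in $C^1(\CD)$, and so $m\to1/2$. Also, $J_1(t)/t$ is decreasing on $(0,j_{1,1})$. Thus we may fix $b_*\in(-1,0)$ such that
\begin{equation}\label{eq:small}
\lambda\leq1,\qquad m\leq\tfrac9{16},\qquad r\leq g(r)\leq1,\qquad g'(r)\geq\tfrac12\qquad\text{whenever $b\in[-1,b_*]$.}
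\end{equation}

\subsection*{Transplantation}
Given a Jordan--Lipschitz domain, fix a conformal map $f:\D\to\Omega$. It extends to a homeomorphism of the closures, and we identify functions on $\overline{\Omega}$ with their pullbacks to $\CD$. Normalized area and normalized arclength pull back to probability measures without atoms,
\[
d\mu=|f'|^2\,dA/A\quad\text{on $\D$},\qquad d\ell=f^*(ds/L)\quad\text{on $\partial\D$.}
\]
Lipschitz functions on $\CD$ correspond to continuous elements of $H^1(\Omega)$, because $E$ is conformally invariant. For given $k$ and $\alpha$, put
\begin{equation}\label{eq:Q}
Q(u,w)=E(u,w)+\alpha\int u\overline{w}\,d\ell-k\Lambda(\alpha/k)\int u\overline{w}\,d\mu.
\end{equation}
By the minimax principle, the strict bound $\lambda_{k+1}(\Omega;\alpha/L)A<k\Lambda(\alpha/k)$ follows from either of these conditions:
\begin{itemize}
\item[(i)] $Q(u)<0$ for some $u$ that is orthogonal in $L^2(\mu)$ to the first $k$ Robin eigenfunctions;
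\item[(ii)] $Q$ is negative definite on a subspace of dimension $k+1$.
\end{itemize}
If in (i) we know only that $Q(u)\leq0$ and $u\neq0$, then the non-strict bound holds, and equality forces $u$ to be an eigenfunction.

Finally, suppose $\alpha\geq-2\pi k$, and choose $v$ with $b=\min(\alpha/2\pi k,1)$. Then \eqref{eq:energyv} and \eqref{eq:m} give
\begin{equation}\label{eq:balance}
kE(v)+\alpha=k\Lambda(\alpha/k)\,m.
\end{equation}

\section{\bf A product trial function and two integral comparisons}\label{sec:product}

Throughout this section $k\geq2$ and $b\in[-1,b_*]$. Let $h_1,\dots,h_k$ be conformal automorphisms of $\D$ with zeros $z_1,\dots,z_k$. Put $h_+=h_2\cdots h_k$, and define
\begin{equation}\label{eq:trial}
u=\overline{(v\circ h_1)}\,(v\circ h_+).
\end{equation}
This function is smooth on $\CD$, with $|u|=1$ on $\partial\D$. Write
\[
\delta_{ij}=\delta(z_i,z_j),\qquad\delta=\max_{i\neq j}\delta_{ij}.
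\]

\begin{proposition}[Gain in energy]\label{pr:energy}
$E(u)\leq kE(v)-\dfrac{\pi}{2}\,\delta_{12}$.
\end{proposition}

\begin{proof}
Let $H(r)=\int_r^1g(s)^2\,ds/s$. Regarded as a radial function, $H$ is smooth on $\CD$, and by \eqref{eq:small}
\begin{equation}\label{eq:H}
H\geq(1-r^2)/2,\qquad-\Delta H=2gg'/r\geq1.
\end{equation}
For $j\in\{1,+\}$ put $v_j=v\circ h_j$, $\rho_j=|v_j|$ and $H_j=H(|h_j|)$. Away from the zeros of $h_j$ we have $\nabla H_j=-\rho_j^2\nabla\log|h_j|$, and $\nabla\arg h_j$ is the rotation of $\nabla\log|h_j|$ through a right angle. Since $u$ has modulus $\rho_1\rho_+$ and argument $\arg h_+-\arg h_1$, it follows that
\begin{equation}\label{eq:four}
|\nabla u|^2=\rho_1^2|\nabla v_+|^2+\rho_+^2|\nabla v_1|^2+\tfrac12\nabla\rho_1^2\cdot\nabla\rho_+^2-2\nabla H_1\cdot\nabla H_+.
\end{equation}
The first term has integral at most $E(v_+)=(k-1)E(v)$. For the third term, use that $1-\rho_+^2$ is nonnegative and vanishes on the circle, and that
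\[
\tfrac12\Delta\rho_1^2=|\nabla v_1|^2-\lambda\rho_1^2|h_1'|^2\leq|\nabla v_1|^2.
\]
Integration by parts gives
\[
\frac12\int_\D\nabla\rho_1^2\cdot\nabla\rho_+^2\,dA=\frac12\int_\D(1-\rho_+^2)\Delta\rho_1^2\,dA\leq\int_\D(1-\rho_+^2)|\nabla v_1|^2\,dA.
\]
So the second and third terms of \eqref{eq:four} together contribute at most $E(v_1)=E(v)$. Lastly, $H_+$ vanishes on the circle and $|h_+|\leq|h_2|$. Hence \eqref{eq:H} and \eqref{eq:overlap} imply
\[
2\int_\D\nabla H_1\cdot\nabla H_+\,dA=2\int_\D H_+(-\Delta H_1)\,dA\geq\int_\D(1-|h_2|^2)|h_1'|^2\,dA\geq\frac\pi2\delta_{12}.\qedhere
\]
\end{proof}

\begin{proposition}[Loss in mass]\label{pr:mass}
There is a number $\delta_*>0$, depending only on $k$, such that if $\delta\leq\delta_*$ then
\[
\int_\D|u|^2|F|^2\,dA\geq(m-15k^2\delta)\int_\D|F|^2\,dA
\]
for every holomorphic $F\in L^2(\D)$. In particular, $\int|u|^2\,d\mu\geq m-15k^2\delta$ for every Jordan--Lipschitz domain.
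\end{proposition}

\begin{proof}
Step 1 --- Reduction to a sum. Let $\psi=1-g^2$, so that $0\leq\psi\leq1-r^2$. Since $\lambda\leq1$,
\[
\Delta(g^2)=2\big((g')^2+g^2/r^2-\lambda g^2\big)\geq0.
\]
Hence $s\mapsto\psi(e^{-s})$ is concave on $[0,\infty)$. It vanishes at $0$ and so is subadditive. Therefore
\[
1-|u|^2\leq\psi(|h_1|)+\psi(|h_+|)\leq\sum_{j=1}^k\psi(|h_j|).
\]
Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\D)$, and put $\tau=1-m\in[7/16,1]$. It suffices to prove
\begin{equation}\label{eq:sum}
\sum_j\int_\D\psi(|h_j|)|F|^2\,dA\leq(\tau+15k^2\delta)\|F\|^2.
\end{equation}

For each $j$, the functions $\sqrt{(l+1)/\pi}\,h_j^l\,h_j'$, with $l\geq0$, form an orthonormal basis of the holomorphic functions in $L^2(\D)$. They remain orthogonal with respect to any bounded weight depending only on $|h_j|$. The first of them, $e_j=h_j'/\sqrt\pi$, satisfies $\int\psi(|h_j|)|e_j|^2\,dA=\tau$. Thus
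\[
N_j(F)^2=\int_\D\psi(|h_j|)|F|^2\,dA-\tau|\langle F,e_j\rangle|^2
\]
defines a seminorm with $N_j(e_j)=0$. Let $N=(\sum_jN_j^2)^{1/2}$. Decompose $F=F_0+F_1$, where $F_0$ lies in the span of $e_1,\dots,e_k$ and $F_1$ is orthogonal to that span.

\smallskip
Step 2 --- Estimate of $F_0$. By \eqref{eq:overlap}, for $i\neq j$ we have $|\langle e_i,e_j\rangle|\leq\delta$ and $N_j(e_i)^2\leq\delta$. Hence the Gram matrix of the $e_j$ has its eigenvalues in $[1-k\delta,1+k\delta]$, and $N(e_i)^2\leq k\delta$. Assume $k\delta\leq1/2$, and write $F_0=\sum\gamma_ie_i$. Then $\sum|\gamma_i|^2\leq2\|F_0\|^2$, and we obtain
\begin{equation}\label{eq:F0}
\sum_j|\langle F,e_j\rangle|^2\leq(1+k\delta)\|F_0\|^2,\qquad N(F_0)^2\leq2k^2\delta\|F_0\|^2.
\end{equation}

Step 3 --- Estimate of $F_1$. Define $R<1$ by $(k+1)(1-R^2)=1/24$. The hyperbolic disks $D_j=\{|h_j|<R\}$ are disjoint once $\delta$ is small enough, in terms of $k$. The expansion of $F_1$ in the $j$th basis has no term with $l=0$, and $(l+1)/(l+2)\geq2/3$ for $l\geq1$. Hence
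\[
\int_{D_j}|h_j|^2|F_1|^2\,dA\geq\tfrac23R^2\int_{D_j}|F_1|^2\,dA.
\]
Outside $D_j$ we have $1-|h_j|^2\leq1-R^2$. Summing over $j$ gives
\begin{equation}\label{eq:F1}
N(F_1)^2\leq\sum_j\int_\D(1-|h_j|^2)|F_1|^2\,dA\leq\big(1-\tfrac23R^2+k(1-R^2)\big)\|F_1\|^2\leq\tfrac38\|F_1\|^2.
\end{equation}

Step 4 --- Conclusion. The left side of \eqref{eq:sum} equals $\tau\sum_j|\langle F,e_j\rangle|^2+N(F)^2$, and $N(F)^2\leq7N(F_0)^2+\frac76N(F_1)^2$. By \eqref{eq:F0} and \eqref{eq:F1}, that left side is at most
\[
(\tau+k\delta+14k^2\delta)\|F_0\|^2+\tfrac7{16}\|F_1\|^2.
\]
This proves \eqref{eq:sum}. The last assertion of the proposition is the case $F=f'$.
\end{proof}

\section{\bf Proof of the inequalities in Theorem~\ref{thm:all}}\label{sec:all}

Let $f_1,f_2,\dots$ be real Robin eigenfunctions of $\Omega$ for the parameter $\alpha/L$.

\smallskip
\textbf{Case 1: $\alpha\leq-2\pi k$, with $k\geq1$ arbitrary.} Lemma~\ref{le:orth} supplies a Blaschke product $B$ of degree $d\leq k$ that is orthogonal in $L^2(\mu)$ to $f_1,\dots,f_k$. Since $k\Lambda(\alpha/k)=\alpha+2\pi k$,
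\[
Q(B)=-2\pi(k-d)+(\alpha+2\pi k)\int(1-|B|^2)\,d\mu\leq0.
\]
If $\alpha<-2\pi k$ then $Q(B)<0$, because the first term is negative when $d=0$ and the second is negative when $d\geq1$. This proves \eqref{eq:second} for $\alpha\leq-2\pi$, with the claimed strictness, and it proves \eqref{eq:third} and \eqref{eq:k} for $\alpha<-2\pi k$. Strictness at $\alpha=-2\pi k$, for $k\geq2$, is included in Section~\ref{sec:k}.

\smallskip
In the remaining cases $\alpha>-2\pi k$, so that $\Lambda(\alpha/k)>0$. Choose $v$ as in \eqref{eq:balance}. Any trial function with $|u|=1$ on the circle then satisfies
\begin{equation}\label{eq:Qu}
Q(u)=\big(E(u)-kE(v)\big)-k\Lambda(\alpha/k)\Big(\int|u|^2\,d\mu-m\Big).
\end{equation}

\textbf{Case 2: $k=1$ and $\alpha>-2\pi$.} By Lemma~\ref{le:top}, there is a point $a\in\CD$ for which $u=v\circ B_a$ is orthogonal to $f_1$. The ground state has one sign, so $u$ is nonconstant and $a\in\D$. Thus $E(u)=E(v)$, and Lemma~\ref{le:szego} and \eqref{eq:Qu} give $Q(u)\leq0$. This proves \eqref{eq:second}.

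If equality holds, then $u$ is an eigenfunction, and by Lemma~\ref{le:szego} it is a rescaled copy of $v$ on a disk. Comparing boundary conditions gives $\alpha=2\pi b\leq2\pi$. Hence the inequality is strict for $\alpha>2\pi$.

\smallskip
\textbf{Case 3: $k=2$ and $\alpha>-4\pi$.} Fold the Riemann sphere onto $\CD$ by the map $P$ with $P(w)=w$ for $|w|\leq1$ and $P(w)=1/\overline{w}$ for $|w|\geq1$. For $(a_1,a_2)\in\CD^2$, let
\[
u=v\circ P\circ(B_{a_1}/B_{a_2}).
\]
This function is Lipschitz on $\CD$ and has modulus $1$ on the circle. Its integrals against $f_1\,d\mu$ and $f_2\,d\mu$ depend continuously on $(a_1,a_2)$, by dominated convergence. As $v$ and $P$ commute with rotations, Lemma~\ref{le:top} applies with $(s_1,s_2)=(1,-1)$. So we may choose $a_1,a_2$ to make both integrals vanish.

Suppose first that $a_1,a_2$ are distinct points of $\D$. Their hyperbolic perpendicular bisector divides $\D$ into the regions $\{|B_{a_1}|<|B_{a_2}|\}$ and $\{|B_{a_2}|<|B_{a_1}|\}$. The quotient $B_{a_1}/B_{a_2}$ maps the first region properly to $\D$ with one simple zero, and so maps it conformally onto $\D$. The reciprocal quotient does the same on the second region. Thus $\Omega$ is cut into two pieces, on each of which $u$ or $\overline{u}$ is a conformal transplant of $v$. Hence $E(u)=2E(v)$, and $\int|u|^2\,d\mu\geq m$ by Lemma~\ref{le:szego}. The last inequality is strict, since two disjoint disks cannot share a boundary arc.

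For all other $a_1,a_2$, the function $u$ is a unimodular constant times one of $1$, $v\circ B_a$ or $\overline{v\circ B_a}$, with $a\in\D$. Then $E(u)<2E(v)$, and $\int|u|^2\,d\mu\geq m$ by \eqref{eq:m} and Lemma~\ref{le:szego}.

In either event \eqref{eq:Qu} gives $Q(u)<0$, which proves \eqref{eq:third}. \qed

\section{\bf Proof of the inequality in Theorem~\ref{thm:k}}\label{sec:k}

Fix $k\geq2$. Case 1 of the last section covers $\alpha<-2\pi k$. So if no $\e_k$ works, then there are parameters $\alpha_n=-2\pi k+\eta_n$, with $0\leq\eta_n\to0$, and Jordan--Lipschitz domains $\Omega_n$ such that
\begin{equation}\label{eq:contra}
\lambda_{k+1}(\Omega_n;\alpha_n/L_n)A_n\geq k\Lambda(\alpha_n/k).
\end{equation}
Choose $v$ with $b=\alpha_n/2\pi k$. Then $k\Lambda(\alpha_n/k)=k\pi\lambda$, where $0\leq\lambda\to0$. From here on we omit the index $n$ from $\alpha,\eta,v,\lambda,\mu,\ell,Q$, and from the points $a_j$ and maps $\varphi_j$ introduced below. All limits are as $n\to\infty$. We will contradict \eqref{eq:contra} by showing that $Q$ is negative definite on a subspace of dimension $k+1$ when $n$ is large.

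\subsection*{Step 1 --- The boundary measure is nearly a sum of Poisson kernels}
Let $q(u,w)=E(u,w)+\alpha\int u\overline{w}\,d\ell$. Since the eigenvalue in \eqref{eq:contra} is nonnegative, $q$ cannot be negative definite on the span of the Steklov eigenfunctions $\phi_0,\dots,\phi_k$ of $\Omega_n$. Hence $\sigma_kL\geq-\alpha$, and so $q$ is nonnegative on the space
\[
W=\Big\{u\in H^1(\Omega_n):\int u\phi_j\,d\ell=0\text{ for }j=0,\dots,k-1\Big\}.
\]
By Lemma~\ref{le:orth}, $W$ contains a Blaschke product $B=B_{a_1}\cdots B_{a_k}$. Its degree $d$ satisfies $0\leq q(B)=2\pi(d-k)+\eta$. Thus for large $n$ all the $a_j$ lie in $\D$, and $q(B)=\eta$. Label the points so that $\delta(a_1,a_2)$ is the largest of their interactions.

Any $w\in H^1(\Omega_n)$ is the sum of a combination of $\phi_0,\dots,\phi_{k-1}$ and an element $w_+\in W$. This decomposition is orthogonal for both $E$ and $q$. Cauchy--Schwarz on $W$ gives
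\[
|q(B,w)|^2=|q(B,w_+)|^2\leq\eta\,q(w_+)\leq\eta\,E(w).
\]
Take $w=B\overline{\phi}$, where $\phi$ is Lipschitz on $\CD$, and evaluate $q(B,w)$ by Green's formula and \eqref{eq:normal}. We find
\begin{equation}\label{eq:close}
\Big|\int\phi\,|B'|\,d\theta+\alpha\int\phi\,d\ell\Big|\leq\sqrt{\eta}\,\Big(\sqrt{2\pi k}\,\sup|\phi|+E(\phi)^{1/2}\Big).
\end{equation}
The right side is unchanged when $\phi$ is composed with an automorphism of $\D$.

\subsection*{Step 2 --- The limit as seen from each zero}
Let $\varphi_i=B_{a_i}$. Pass to a subsequence along which $\varphi_i(a_j)\to p_{ij}\in\CD$ for all $i,j$. Write $i\sim j$ if $|p_{ij}|<1$, that is, if the hyperbolic distance from $a_i$ to $a_j$ stays bounded. This is an equivalence relation. Define a finite subset of the circle and a Blaschke product by
\[
Z_i=\{p_{ij}:j\not\sim i\},\qquad\widehat B_i=\prod_{j\sim i}B_{p_{ij}}.
\]
The map $\varphi_j\circ\varphi_i^{-1}$ is a rotation of $B_p$, where $p=\varphi_i(a_j)$, and its value at $0$ is $\varphi_j(a_i)$. The identity $B_p(z)-B_p(0)=(1-|p|^2)z/(1-\overline{p}z)$ therefore shows that
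\begin{equation}\label{eq:far}
\varphi_j\circ\varphi_i^{-1}\to p_{ji}\in Z_j\quad\text{in $C^1$ on compact subsets of $\CD\setminus Z_i$,\quad if $j\not\sim i$.}
\end{equation}
Call a function \emph{$i$-admissible} if it is smooth on $\CD$ and vanishes near $Z_i$. Such functions are dense in $H^1(\D)$, because finite sets have capacity zero. We record two consequences of \eqref{eq:close} and \eqref{eq:far}.

\begin{itemize}
\item[(a)] If $\chi_i$ is $i$-admissible, $\chi_j$ is $j$-admissible and $i\not\sim j$, then $\chi_i\circ\varphi_i$ and $\chi_j\circ\varphi_j$ have disjoint supports for large $n$.
\item[(b)] Suppose $\chi$ is $i$-admissible, and $w_n,w$ are smooth on $\CD$, with $w_n\to w$ and $\nabla w_n\to\nabla w$ uniformly on the support of $\chi$. Then
\[
Q(w_n\circ\varphi_i,\chi\circ\varphi_i)\to q_{\widehat B_i}(w,\chi).
\]
\end{itemize}
Part (a) is immediate from \eqref{eq:far}. For (b), the Dirichlet term in \eqref{eq:Q} converges by conformal invariance, and the term involving $\mu$ is $O(\lambda)$. The functions $w_n\overline{\chi}$ have bounded supremum and bounded energy. So by \eqref{eq:close}, \eqref{eq:normal} and a change of variable, the boundary term equals
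\[
-\sum_j\int w_n\overline{\chi}\,\big|(\varphi_j\circ\varphi_i^{-1})'\big|\,d\theta+o(1).
\]
The summands with $j\not\sim i$ tend to $0$ by \eqref{eq:far}, and the others combine in the limit to give $-\int w\overline{\chi}\,|\widehat B_i'|\,d\theta$. This proves (b).

\subsection*{Step 3 --- The zeros separate}
Choose one index $i$ from each equivalence class, and let $d_i$ be the size of the class. The form $q_{\widehat B_i}$ is negative definite on a space of dimension $1$ if $d_i=1$, and of dimension $d_i+1$ if $d_i\geq2$, by Lemma~\ref{le:index}. By density, these spaces may be taken to consist of $i$-admissible functions. Compose them with the $\varphi_i$. By (a) and (b), $Q$ is negative definite on their direct sum when $n$ is large.

If some $d_i\geq2$, then the sum has dimension at least $k+1$ and we are done. So assume every class is a singleton. Then $\widehat B_i(z)=z$ for all $i$, and $\delta(a_1,a_2)\to0$.

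\subsection*{Step 4 --- Orthogonality of the product trial function}
Write $q_*$ for the form $q_B$ with $B(z)=z$. It satisfies $q_*(1)=-2\pi$ and $q_*(B_c,1)=2\pi c$ for $c\in\D$. Fix a real function $\chi$ that is $j$-admissible for every $j$, and is so close to $1$ in $H^1(\D)$ that
\begin{equation}\label{eq:chi}
q_*(\chi)<0,\qquad|q_*(B_c,\chi)-2\pi c|\leq1\quad\text{for $|c|\leq1/2$.}
\end{equation}
By (a) and (b), for large $n$ the $k$ functions $\chi\circ\varphi_j$ have disjoint supports, and $Q$ is negative on each of them.

For $c=(c_1,\dots,c_k)$ in the polydisk $\Pi=\{c:|c_j|\leq1/2\text{ for all }j\}$, let $u_c$ be the trial function \eqref{eq:trial} formed from the automorphisms $h_j=B_{c_j}\circ\varphi_j$. Recall that $v$ converges to the identity in $C^1(\CD)$. Together with \eqref{eq:far}, this shows that
\[
u_c\circ\varphi_1^{-1}\to\omega_1(c)\,\overline{B_{c_1}},\qquad u_c\circ\varphi_j^{-1}\to\omega_j(c)\,B_{c_j}\quad(j\geq2),
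\]
in $C^1$ on the support of $\chi$, uniformly for $c\in\Pi$. Here
\[
\omega_1(c)=\prod_{i\geq2}B_{c_i}(p_{i1}),\qquad\omega_j(c)=\overline{B_{c_1}(p_{1j})}\prod_{i\neq1,j}B_{c_i}(p_{ij})\quad(j\geq2),
\]
and these functions are continuous and unimodular. Define a continuous map $\Psi:\Pi\to\C^k$ by
\[
\Psi_1(c)=\omega_1(c)\,\overline{Q(u_c,\chi\circ\varphi_1)},\qquad\Psi_j(c)=\overline{\omega_j(c)}\,Q(u_c,\chi\circ\varphi_j)\quad(j\geq2).
\]
Applying (b) along arbitrary convergent sequences in $\Pi$, we see that $\Psi_j(c)\to q_*(B_{c_j},\chi)$ uniformly on $\Pi$. Hence by \eqref{eq:chi}, for large $n$,
\[
|\Psi_j(c)-2\pi c_j|\leq\pi\qquad\text{for all $j$ and all $c\in\Pi$.}
\]
The map $c\mapsto c-\Psi(c)/2\pi$ therefore sends $\Pi$ into itself, and Brouwer's theorem provides a zero $c$ of $\Psi$. For this $c$, the function $u=u_c$ is $Q$-orthogonal to all the $\chi\circ\varphi_j$.

\subsection*{Step 5 --- The gain exceeds the loss}
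The zero $z_j$ of $h_j$ satisfies $|B_{a_j}(z_j)|=|c_j|\leq1/2$. By \eqref{eq:move}, each $\delta_{ij}=\delta(z_i,z_j)$ is within a factor of $9$ of $\delta(a_i,a_j)$. Our labeling of the points then ensures
\[
\delta=\max_{i\neq j}\delta_{ij}\leq81\,\delta_{12},\qquad\delta\to0.
\]
So Propositions~\ref{pr:energy} and \ref{pr:mass} apply for large $n$. Together with \eqref{eq:balance}, they give
\[
\begin{split}
Q(u)&=\big(E(u)-kE(v)\big)-k\pi\lambda\Big(\int|u|^2\,d\mu-m\Big)\\
&\leq-\frac\pi2\,\delta_{12}+15\pi k^3\lambda\,\delta
\leq-\pi\delta_{12}\Big(\frac12-1215\,k^3\lambda\Big).
\end{split}
\]
The right side is negative for large $n$, since $\delta_{12}>0$ and $\lambda\to0$. Thus the $k+1$ functions $u,\chi\circ\varphi_1,\dots,\chi\circ\varphi_k$ are mutually $Q$-orthogonal, and $Q$ is negative on each. They span a subspace of dimension $k+1$ on which $Q$ is negative definite, contradicting \eqref{eq:contra}. \qed

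\section{\bf Saturation in Theorems~\ref{thm:all} and \ref{thm:k}}\label{sec:saturation}

The sharpness claims in both theorems are contained in the next result.

\begin{proposition}[Saturation]\label{pr:sat}
For all $k\geq1$ and $\alpha\in\R$, the supremum of $\lambda_{k+1}(\Omega;\alpha/L)A$ over Jordan--Lipschitz domains is at least $k\Lambda(\alpha/k)$.
\end{proposition}

The domains will be chains of serrated disks, with or without a rectangular tail.

\begin{lemma}[Serrated chains]\label{le:chain}
Let $k\geq1$ and $\kappa\geq1$, and let $T$ be a rectangle or the empty set, with the convention $\lambda_1(\emptyset;b)=\infty$. There are Jordan--Lipschitz domains $\Omega_n$ with
\[
A(\Omega_n)\to k\pi+A(T),\qquad L(\Omega_n)\to2\pi k\kappa+L(T),
\]
such that whenever $b_n\to b\in\R$,
\[
\liminf_{n\to\infty}\lambda_{k+1}(\Omega_n;b_n)\geq\min\{\lambda_2(\D;\kappa b),\lambda_1(T;b)\}.
\]
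\end{lemma}

\begin{proof}
Step 1 --- Construction. Take the sawtooth function
\[
S_n(\theta)=1+\frac1n+\sqrt{\kappa^2-1}\,\operatorname{dist}\Big(\theta,\frac\pi n\big(\mathbb{Z}+\tfrac12\big)\Big).
\]
The function $S_n(\theta)|\cos\theta|$ is even and $\pi$-periodic. It attains its maximum only at multiples of $\pi$, and has negative derivative on $(0,\pi/2n)$. Choose $X_n>1$ slightly less than that maximum. Then
\[
G_n=\{re^{i\theta}:r<R_n(\theta)\},\qquad R_n=\min\{S_n,X_n/|\cos\theta|\},
\]
is a serrated disk whose closure meets each of the lines $\Re z=\pm X_n$ in a single segment. These two flat edges subtend angles less than $\pi/n$ at the origin. Note that $R_n>1$ and $\xi_n=\max R_n-1\to0$.

Place $k$ translates of $G_n$ in a row, abutting along their flat edges. If $T\neq\emptyset$, place it at the end of the row, with the last flat edge centered in one of its sides. Let $\Omega_n$ be the interior of the union of the closures. For large $n$ its boundary is a piecewise smooth Jordan curve without cusps.

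On each copy of $G_n$, arclength along $\partial\Omega_n$ has the form $\beta_n(\theta)\,d\theta$, where we set $\beta_n=0$ on glued edges. The $\beta_n$ are uniformly bounded, and equal $(S_n^2+\kappa^2-1)^{1/2}$ away from the flat edges. Hence $\beta_n\to\kappa$ in $L^2(d\theta)$. The limits of the area and perimeter follow.

\smallskip
Step 2 --- Lower bound. Fix $t<\min\{\lambda_2(\D;\kappa b),\lambda_1(T;b)\}$. For real $u\in H^1(\Omega_n)$, split the quantity
\begin{equation}\label{eq:split}
\int_{\Omega_n}(|\nabla u|^2-tu^2)\,dA+b_n\int_{\partial\Omega_n}u^2\,ds
\end{equation}
into the contributions of the pieces. Consider one copy of $G_n$, and let $Y=\int u(e^{i\theta})^2\,d\theta+\int_{G_n\setminus\D}|\nabla u|^2\,dA$. For $1\leq r\leq R_n(\theta)$ and almost every $\theta$,
\[
|u(re^{i\theta})-u(e^{i\theta})|^2\leq\xi_n\int_1^{R_n(\theta)}|\nabla u(se^{i\theta})|^2\,s\,ds.
\]
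It follows, with an absolute constant $C$ and for large $n$, that
\[
\int_{G_n\setminus\D}u^2\,dA\leq C\xi_nY,\qquad\int\big|u(R_ne^{i\theta})^2-u(e^{i\theta})^2\big|\,d\theta\leq C\sqrt{\xi_n}\,Y.
\]
Also, the trace embedding $H^1(\D)\to L^4(\partial\D)$ gives
\[
\int|b_n\beta_n-\kappa b|\,u(e^{i\theta})^2\,d\theta\leq o(1)\|u\|^2_{H^1(\D)},
\]
where $o(1)$ does not depend on $u$. The errors involving $\int_{G_n\setminus\D}|\nabla u|^2\,dA$ are absorbed by the same term in \eqref{eq:split}. So the contribution of this copy of $G_n$ is at least
\[
\int_\D(|\nabla u|^2-tu^2)\,dA+\kappa b\int_{\partial\D}u^2\,ds-o(1)\|u\|^2_{H^1(\D)}.
\]
Because $t<\lambda_2(\D;\kappa b)$, the first two terms are coercive in $H^1(\D)$ on the functions orthogonal to the Robin ground state of $\D$. For large $n$, the contribution is therefore nonnegative under one linear constraint on $u$.

Likewise, the contribution of $T$ is at least
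\[
\int_T(|\nabla u|^2-tu^2)\,dA+b\int_{\partial T}u^2\,ds-o(1)\|u\|^2_{H^1(T)},
\]
since the glued edge has length tending to $0$. This is nonnegative for large $n$ with no constraint, because $t<\lambda_1(T;b)$. Thus \eqref{eq:split} is nonnegative on a subspace of codimension at most $k$, which means $\lambda_{k+1}(\Omega_n;b_n)\geq t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sat}]
We apply Lemma~\ref{le:chain} with $b_n=\alpha/L(\Omega_n)$. If $|\alpha|\leq2\pi k$, take $\kappa=1$ and $T=\emptyset$. Then $b=\alpha/2\pi k$, and the supremum is at least $k\pi\lambda_2(\D;\alpha/2\pi k)$, as required.

Now suppose $|\alpha|>2\pi k$. Let $\pm$ be the sign of $\alpha$, and put $\gamma=\alpha\mp2\pi k$, which has the same sign. Fix $a>0$, let $T$ be a rectangle with area $a$ and $L(T)\geq|\gamma|$, and choose $\kappa=L(T)/|\gamma|$. Then
\[
b=\frac{\alpha}{2\pi k\kappa+L(T)}=\frac{\gamma}{L(T)},\qquad\kappa b=\pm1.
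\]
By \cite[Theorem A]{FL}, or by separation of variables, $\lambda_1(T;\gamma/L(T))\to\gamma/a$ as the rectangle becomes long and thin with its area fixed. Hence the supremum is at least
\[
(k\pi+a)\min\{\lambda_2(\D;\pm1),\gamma/a\}.
\]
If $\alpha>0$, the choice $a=\gamma/j_{0,1}^2$ gives $k\pi j_{0,1}^2+\gamma=k\Lambda(\alpha/k)$. If $\alpha<0$, then $\lambda_2(\D;-1)=0$ and $\gamma<0$, and letting $a\to\infty$ gives $\gamma=k\Lambda(\alpha/k)$.
\end{proof}

\section{\bf Proof of Corollary~\ref{cor:range}}\label{sec:cor}

Suppose $|\alpha|>2\pi k$. The strict form of \eqref{eq:second}, applied to the unit disk with parameter $\alpha/k$, gives
\[
k\pi\lambda_2(\D;\alpha/2\pi k)<k\Lambda(\alpha/k).
\]
The left side is the $k$-disk value. By Proposition~\ref{pr:sat}, some Jordan--Lipschitz domain exceeds it. Conversely, if $k\in\{1,2\}$ and $|\alpha|\leq2\pi k$, then Theorem~\ref{thm:all} identifies the $k$-disk value as the supremum. \qed

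\end{document}
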